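\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\bb}{\mathbb}
\newcommand{\lp}{\langle\hspace{-1mm}\langle}
\newcommand{\rp}{\rangle\hspace{-1mm}\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[A Short Proof of the Center Manifold Theorem]
{A Short Proof of the Center Manifold Theorem and the Reduction Principle
for Integral Equations with Infinite Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matsunaga, Murakami, Nagabuchi and
Minh on the existence, $C^1$-smoothness and exponential attractivity of center
manifolds for integral equations with infinite delay, and of their stability
reduction principle. The hypotheses are unchanged. The proof uses one
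contraction in a space of ${\bb C}^m$-valued functions and one estimate over a
time interval of length one. It needs neither a variation-of-constants formula
in the phase space nor a Liapunov function, and it also yields an asymptotic
phase.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior near zero of solutions of
\begin{align}
   x(t)=\int_{-\infty}^t K(t-s)x(s)ds+f(x_t), \tag{$E$}
\end{align}
where $x_t(\theta)=x(t+\theta)$ for $\theta\le 0$. A number $\rho>0$ is fixed,
and the kernel $K$ is a measurable function whose values are complex
$m\times m$ matrices, with
$$
   \int_0^\infty\|K(t)\|e^{\rho t}dt<\infty,\qquad
   \ell:=\mathop{\rm ess\,sup}_{t\ge0}\|K(t)\|e^{\rho t}<\infty .
$$
The phase space is $X=L^1_\rho({\bb R}^-;{\bb C}^m)$, and
$f\in C^1(X;{\bb C}^m)$ satisfies $f(0)=0$ and $Df(0)=0$.

Matsunaga, Murakami, Nagabuchi and Minh \cite{mmnm} proved that Eq.~($E$) has
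a local center manifold of class $C^1$. In the absence of unstable
characteristic roots, they showed that this manifold attracts exponentially and
that an ordinary differential equation on it, the central equation, decides the
stability of zero. Their proof rests on a variation-of-constants formula in $X$
from \cite{mmm}, which involves a limit of approximate identities. Smoothness
is obtained there from a Neumann series that is shown to be continuous term by
term, attractivity from a chain of Gronwall estimates over the whole past, and
the reduction principle from a converse Liapunov theorem as in \cite{hen}.
Attractivity with asymptotic phase was later derived from the same formula in
\cite{mkn}. For the origin of the reduction principle see \cite{pli}; for other
treatments of Volterra and delay equations see \cite{dvg,dgvw,dgy}; and for
invariant manifolds of semiflows via the time-one map see \cite{cht}.

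\medskip
Our purpose is to prove these results of \cite{mmnm} (Theorems 4, 5 and 6 of
the arXiv version) more simply. There are four steps.
\begin{enumerate}
\item The linear equation on ${\bb R}$ is solved by a geometric series. The
nonlinear equation itself is then a fixed point problem for ${\bb C}^m$-valued
functions, and invariance is just translation invariance.
\item A single estimate shows that the fixed point is \emph{strictly}
differentiable. This gives the derivative and its continuity together.
\item Attractivity follows by comparing a point with its projection to the
manifold for one unit of time, forward only.
\item Summing the errors of these unit steps gives an asymptotic phase, from
which the reduction principle is immediate.
\end{enumerate}

The devices in these steps have a history. Contractions in exponentially
weighted spaces, and the change of weight needed to differentiate, are taken
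from \cite{vvg,vio}. The closest precedent for (i) is the work of Faye and
Scheel \cite{fs}, who construct center manifolds for nonlocal equations in a
space of trajectories. They assume a kernel in a weighted $W^{1,1}$ space and a
nonlinearity of class at least $C^2$, and their main theorem does not concern
attractivity. The criterion behind (ii) is classical; see \cite{nij}. Step
(iii) is in the spirit of the graph transform \cite{hps}, and (iv) is a form of
exponential tracking for inertial manifolds \cite{fst,rob}. What we contribute
is their combination into a short proof for Eq.~($E$).

No result of \cite{mmnm} is used. Besides the basic existence and uniqueness
theorem, we quote two linear facts, both of which are needed even to state the
results: the spectral decomposition of $X$, and the formula for the center
projection that enters the central equation.

\medskip
The paper is arranged as follows. Section 2 fixes the setting and solves the
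linear equation on the whole line. Subsection 3.1 contains the center manifold
theorem (Theorems \ref{global} and \ref{local}), including smoothness.
Subsection 3.2 contains the reduction principle (Theorem \ref{reduction}).

\section{Notations and Preparatory Results}

We write ${\bb R}^-=(-\infty,0]$, ${\bb R}^+=[0,\infty)$, and $|\cdot|$ for the
Euclidean norm. The space of bounded linear operators from $U$ to $V$ is
${\mathcal L}(U;V)$, and $B_U(r)$ is the open ball of radius $r$ about $0$ in
$U$. Derivatives are Fr\'echet derivatives over the real field.

\subsection{Phase space and initial value problems}

The Banach space $X$ consists of the classes of measurable functions
$\phi:{\bb R}^-\to{\bb C}^m$ with
$$
   \|\phi\|:=\int_{-\infty}^0|\phi(\theta)|e^{\rho\theta}d\theta<\infty .
$$
Put $L\phi:=\int_{-\infty}^0K(-\theta)\phi(\theta)d\theta$, so that
$|L\phi|\le\ell\|\phi\|$. Together with Eq.~($E$) we consider
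\begin{align}\label{lin}
   x(t)=Lx_t+p(t),\qquad p\in C({\bb R};{\bb C}^m).
\end{align}
A function $x$ is a solution of such an equation on an interval $J$ if
$x_t\in X$ for $t\in J$ and the equation holds at every point of $J$ other than
its left end point. The map $t\mapsto x_t$ is then continuous on $J$, because
translation is continuous in $L^1$. In particular, solutions on ${\bb R}$ are
continuous functions.

If the right-hand side is continuous in $(t,x_t)$ and locally Lipschitz in
$x_t$, then there is a unique local solution with prescribed segment
$x_\sigma=\phi\in X$. It exists on $[\sigma,\infty)$ when the Lipschitz
condition is global \cite[Propositions 1 and 3]{mmm}. For Eq.~(\ref{lin}) we
denote its segments by $x_t(\sigma,\phi,p)$. The operators
$T(t)\phi:=x_t(0,\phi,0)$ form a strongly continuous semigroup on $X$, and by
linearity
$$
   x_t(\sigma,\phi,p)=T(t-\sigma)\phi+x_t(\sigma,0,p).
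$$
A solution of Eq.~(\ref{lin}) satisfies
\begin{align}\label{pre}
   \|x_t\|\le\|x_\sigma\|+\int_\sigma^t|x(s)|ds
   \le\|x_\sigma\|+\int_\sigma^t\big(\ell\|x_s\|+|p(s)|\big)ds
\end{align}
for $t\ge\sigma$, and hence, by Gronwall's inequality,
\begin{align}\label{gron}
   \|x_t\|\le e^{\ell(t-\sigma)}\Big(\|x_\sigma\|+\int_\sigma^t|p(s)|ds\Big).
\end{align}

\subsection{Decomposition of the phase space and solutions on the whole line}

Let $\Sigma^u$ and $\Sigma^c$ be the sets of roots of
$\det\big(I-\int_0^\infty K(t)e^{-\lambda t}dt\big)=0$ with
${\rm Re}\,\lambda>0$ and ${\rm Re}\,\lambda=0$, respectively.

\begin{Thm}[{\cite[Theorem 2]{mmm}}]\label{dec}
There is a decomposition $X=E^u\oplus E^c\oplus E^s$ into closed subspaces
invariant under $T(t)$. The spaces $E^u$ and $E^c$ are finite dimensional, and
on them $T(t)$ extends to groups whose generators have spectra $\Sigma^u$ and
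$\Sigma^c$. There are constants $\alpha>\varepsilon>0$ and $C\ge1$ such that,
for $t\ge0$,
$$
   \|T(t)|_{E^s}\|\le Ce^{-\alpha t},\quad
   \|T(-t)|_{E^u}\|\le Ce^{-\alpha t},\quad
   \|T(\pm t)|_{E^c}\|\le Ce^{\varepsilon t}.
$$
\end{Thm}

Let $\Pi^u,\Pi^c,\Pi^s$ be the associated projections and $C_1$ the sum of
their norms. We write $E^{su}=E^s\oplus E^u$, $\Pi^{su}=\Pi^s+\Pi^u$, and so
on. Note that $\alpha\le\rho$, since $E^s\ne\{0\}$ and
$\|T(t)\phi\|\ge e^{-\rho t}\|\phi\|$ for all $\phi\in X$.

For $\varepsilon<\lambda<\alpha$ consider the Banach space
$$
   Y_\lambda:=\Big\{x\in C({\bb R};{\bb C}^m):
   \|x\|_\lambda:=\sup_{t\in{\bb R}}|x(t)|e^{-\lambda|t|}<\infty\Big\}.
$$
It is invariant under translations, and
\begin{align}\label{seg}
   \|x_t\|\le(\rho-\lambda)^{-1}e^{\lambda|t|}\|x\|_\lambda,
   \qquad x\in Y_\lambda,\ t\in{\bb R}.
\end{align}
Define $U\in{\mathcal L}(E^c;Y_\lambda)$ by $(U\psi)(t):=LT(t)\psi$.

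\begin{Lem}\label{green}
We have $(U\psi)_t=T(t)\psi$ for $\psi\in E^c$ and $t\in{\bb R}$. There is a
bounded linear operator ${\mathcal G}$ on $Y_\lambda$ such that, for each
$(\psi,p)\in E^c\times Y_\lambda$, the function $x=U\psi+{\mathcal G}p$ is the
only solution of Eq.~(\ref{lin}) on ${\bb R}$ with $x\in Y_\lambda$ and
$\Pi^cx_0=\psi$.
\end{Lem}

\noindent{\it Proof.}
Given $p$, put $q_n:=x_n(n-1,0,p)$. If a sequence in $X$ satisfies
\begin{align}\label{rec}
   u_n=T(1)u_{n-1}+q_n,\qquad n\in{\bb Z},
\end{align}
then the solutions through $(n-1,u_{n-1})$ on the intervals $(n-1,n]$ join to
form a solution $x$ on ${\bb R}$ with $x_n=u_n$. For $p=0$ and $u_n=T(n)\psi$
this solution has $x_t=T(t)\psi$, so it is $U\psi$. This proves the first
assertion.

By (\ref{seg}), the linear map
$x\mapsto\big(\Pi^cx_0,\ t\mapsto x(t)-Lx_t\big)$ is bounded from $Y_\lambda$
to $E^c\times Y_\lambda$. By the open mapping theorem it suffices to show that
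it is bijective.

If $x$ is in its kernel, then $\Pi^sx_0=T(t)\Pi^sx_{-t}$ and
$\Pi^ux_0=T(-t)\Pi^ux_t$ are $O(e^{(\lambda-\alpha)t})$ as $t\to\infty$. Hence
$x_0=0$, and so $x=0$.

For surjectivity we need only one solution in $Y_\lambda$ for each
$p\in Y_\lambda$, since $\Pi^cx_0$ can be adjusted by adding some $U\psi$.
Writing $p$ as the sum of the two functions
$p(t)e^{\pm\lambda t}/(2\cosh\lambda t)$, we may assume that
$p(t)=O(e^{\mu t})$ on ${\bb R}$, where $\mu=\pm\lambda$. Then
$q_n=O(e^{\mu n})$ by (\ref{gron}). Take $Q=\Pi^u$ if $\mu=\lambda$ and
$Q=\Pi^{cu}$ if $\mu=-\lambda$, and set
$$
   u_n:=\sum_{j\ge0}T(j)(I-Q)q_{n-j}-\sum_{j\ge1}T(-j)Qq_{n+j}.
$$
By Theorem \ref{dec} both series converge geometrically and
$u_n=O(e^{\mu n})$. Shifting the index gives (\ref{rec}). The resulting
solution has $x_t=O(e^{\mu t})$ by (\ref{gron}). Therefore
$x(t)=Lx_t+p(t)=O(e^{\mu t})$, and $x\in Y_\lambda$. \qed

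\medskip
By uniqueness, ${\mathcal G}p$ does not depend on which space $Y_\lambda$
containing $p$ is used.

\section{Center Manifold Theorem and Reduction Principle}

We use the same cut-off as \cite{mmnm}. Let $\chi:{\bb R}\to[0,1]$ be smooth,
equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$. For $\delta>0$ put
$$
   \chi_\delta(\phi):=\chi(\|\Pi^{su}\phi\|/\delta)\,\chi(\|\Pi^c\phi\|/\delta),
   \qquad f_\delta:=\chi_\delta f,
$$
and consider
\begin{align}
   x(t)=Lx_t+f_\delta(x_t). \tag{$E_\delta$}
\end{align}
The function $\chi_\delta$ vanishes for $\|\phi\|\ge6\delta$ and has Lipschitz
constant at most $c_0/\delta$, where $c_0=C_1\sup|\chi'|$. Hence the number
$\zeta:=6(1+c_0)\sup_{\|\phi\|\le6\delta}\|Df(\phi)\|$ tends to $0$ with
$\delta$, and
\begin{align}\label{lip}
   |f_\delta(\phi)|\le\zeta\delta,\qquad
   |f_\delta(\phi)-f_\delta(\phi')|\le\zeta\|\phi-\phi'\|,
   \qquad\phi,\phi'\in X .
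\end{align}

Moreover, $f_\delta$ is of class $C^1$ on the convex open set
$V_\delta:=\{\phi:\|\Pi^{su}\phi\|<\delta\}$, because the norm is $C^1$ on the
finite dimensional set $E^c\setminus\{0\}$. Indeed, by Lemma \ref{green} an
element $\psi$ of this set is represented by the real analytic function
$\theta\mapsto LT(\theta)\psi$, so $\psi(\theta)\ne0$ almost everywhere. By
dominated convergence, the derivative of the norm in a direction $h\in E^c$
equals $\int_{-\infty}^0|\psi|^{-1}{\rm Re}(\psi^*h)e^{\rho\theta}d\theta$ and
is continuous in $\psi$.

Fix any $\eta$ and $\beta$ with
$$
   \varepsilon<\eta<\beta<\alpha .
$$
Let $N\ge1$ bound $(\rho-\lambda)^{-1}$, $\|U\|$ and $\|{\mathcal G}\|$ for
$\lambda=\eta$ and $\lambda=\beta$, and put $M:=e^{2\ell+1}$. From now on
$\delta$ is any positive number so small that
\begin{align}\label{small}
   2N^4\zeta\le1,\qquad CC_1M\zeta\le(\alpha-\beta)e^{-\alpha}.
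\end{align}

Let $S(t)$, $t\ge0$, be the semiflow of Eq.~($E_\delta$) on $X$. The difference
$w$ of two solutions solves Eq.~(\ref{lin}) with $|p(t)|\le\zeta\|w_t\|$, so
(\ref{pre}) and Gronwall's inequality give $\|w_t\|\le e^{(\ell+1)t}\|w_0\|$.
Applying (\ref{gron}) to $w_t-T(t)w_0=x_t(0,0,p)$, we obtain, for
$0\le t\le1$,
\begin{align}
   \|S(t)\phi-S(t)\phi'\|&\le M\|\phi-\phi'\|,\label{S1}\\
   \|S(t)\phi-S(t)\phi'-T(t)(\phi-\phi')\|&\le M\zeta t\|\phi-\phi'\|.
   \label{S2}
\end{align}

\subsection{Existence, smoothness and attractivity of the center manifold}

\begin{Thm}\label{global}
There is a $C^1$-map $F:E^c\to E^{su}$ with $F(0)=0$ whose graph
$W^c_\delta:=\{\psi+F(\psi):\psi\in E^c\}$ has the following properties.
\begin{enumerate}
\item $W^c_\delta$ is tangent to $E^c$ at zero, that is, $DF(0)=0$.
\item For each $\phi\in W^c_\delta$, the solution of Eq.~($E_\delta$) with
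$x_0=\phi$ exists on ${\bb R}$, and $x_t\in W^c_\delta$ for all $t\in{\bb R}$.
\item If $\Sigma^u=\emptyset$, then every solution of Eq.~($E_\delta$) on
$J=[t_0,t_1]$ or $J=[t_0,\infty)$ satisfies
\begin{align}\label{attr}
   \|\Pi^sx_t-F(\Pi^cx_t)\|
   \le Ce^{-\beta(t-t_0)}\|\Pi^sx_{t_0}-F(\Pi^cx_{t_0})\|,\quad t\in J,
\end{align}
where $C$ is the constant of Theorem \ref{dec}. In the second case $x_t$ thus
approaches $W^c_\delta$ exponentially.
\end{enumerate}
\end{Thm}

For $0<r\le\delta$ let $F_\ast$ be the restriction of $F$ to $B_{E^c}(r)$, and
put
$$
   W^c_{\rm loc}:={\rm graph}\,F_\ast,\qquad
   \Omega_0:=\{\phi\in X:\|\Pi^{su}\phi\|<\delta,\ \|\Pi^c\phi\|<r\}.
$$
The statement for the original equation reads as follows.

\begin{Thm}\label{local}
The $C^1$-manifold $W^c_{\rm loc}$ has the following properties.
\begin{enumerate}
\item It passes through zero and is tangent to $E^c$ there.
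\item For each $\phi\in W^c_{\rm loc}$ there is a $t_\phi>0$ such that the
solution of Eq.~($E$) with $x_0=\phi$ exists and satisfies
$x_t\in W^c_{\rm loc}$ for $|t|\le t_\phi$. If this solution has
$x_t\in\Omega_0$ on an interval $[0,t_1]$, then $x_t\in W^c_{\rm loc}$ on
$[0,t_1]$.
\item If $\Sigma^u=\emptyset$, then (\ref{attr}) holds, with $F_\ast$ in place
of $F$, for every solution of Eq.~($E$) on $J$ whose segments stay in
$\Omega_0$. If $J=[t_0,\infty)$, then $x_t$ approaches $W^c_{\rm loc}$
exponentially.
\end{enumerate}
\end{Thm}

We prove both theorems by means of three propositions.

\begin{Prop}\label{exist}
For each $\psi\in E^c$, Eq.~($E_\delta$) has exactly one solution
$\Lambda(\psi)\in Y_\eta$ on ${\bb R}$ with $\Pi^c\Lambda(\psi)_0=\psi$. The
map $F(\psi):=\Lambda(\psi)_0-\psi$ takes values in $E^{su}$ and satisfies
$$
   F(0)=0,\qquad\|F(\psi)\|\le\delta/2,\qquad{\rm Lip}\,F\le2N^4\zeta\le1 .
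$$
Its graph $W^c_\delta$ has property (ii) of Theorem \ref{global}. Any two
solutions $x,y\in Y_\eta$ of Eq.~($E_\delta$) on ${\bb R}$ satisfy
\begin{align}\label{sep}
   \|x_t-y_t\|\le2N^2e^{\eta|t-\tau|}\|\Pi^c(x_\tau-y_\tau)\|,
   \qquad t,\tau\in{\bb R}.
\end{align}
\end{Prop}

\noindent{\it Proof.}
Put $\tilde f(x)(t):=f_\delta(x_t)$. By (\ref{seg}) and (\ref{lip}),
$\tilde f$ maps $Y_\eta$ into itself, with $\|\tilde f(x)\|_\eta\le\zeta\delta$
and ${\rm Lip}\,\tilde f\le N\zeta$. By Lemma \ref{green}, the solutions in
question are exactly the fixed points of
\begin{align}\label{fix}
   x=U\psi+{\mathcal G}\tilde f(x)
\end{align}
in $Y_\eta$. The right-hand side is a contraction with constant
$N^2\zeta\le1/2$. So $\Lambda(\psi)$ exists and is unique, $\Lambda(0)=0$, and
${\rm Lip}\,\Lambda\le2N$. With (\ref{seg}) this gives (\ref{sep}) for
$\tau=0$. The bounds on $F$ follow from
$F(\psi)=\big({\mathcal G}\tilde f(\Lambda(\psi))\big)_0$.

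Finally, $W^c_\delta$ is the set of segments $x_0$ of all solutions
$x\in Y_\eta$ on ${\bb R}$. A translate of such a solution is again one. This
proves invariance, and also (\ref{sep}) for every $\tau$. \qed

\begin{Prop}\label{smooth}
The map $\Lambda$ is of class $C^1$ from $E^c$ to $Y_\beta$, and
$D\Lambda(0)=U$. Consequently $F$ is of class $C^1$ and $DF(0)=0$.
\end{Prop}

\noindent{\it Proof.}
Fix $\psi_0\in E^c$ and put $x^0=\Lambda(\psi_0)$. By Proposition \ref{exist},
all segments of all the solutions $\Lambda(\psi)$ lie in $V_\delta$, where
$f_\delta$ is $C^1$ and $\|Df_\delta\|\le\zeta$. Define $B$ on $Y_\beta$ by
$(Bw)(t):=Df_\delta(x^0_t)w_t$. Then $\|{\mathcal G}B\|\le N^2\zeta\le1/2$, so
we may set
$$
   A:=(I-{\mathcal G}B)^{-1}U\in{\mathcal L}(E^c;Y_\beta).
$$
For $\psi_1,\psi_2\in E^c$ write $x^i=\Lambda(\psi_i)$, $w=x^1-x^2$ and
$h=\psi_1-\psi_2$. By (\ref{fix}), $w=Uh+{\mathcal G}(Bw+b)$, where
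$$
   b(t)=R(t)w_t,\qquad
   R(t):=\int_0^1\big[Df_\delta(x^2_t+sw_t)-Df_\delta(x^0_t)\big]ds .
$$
Thus $w-Ah=(I-{\mathcal G}B)^{-1}{\mathcal G}b$, and (\ref{sep}) gives
$$
   \|w-Ah\|_\beta\le2N\|b\|_\beta
   \le4N^3\|h\|\sup_{t\in{\bb R}}\|R(t)\|e^{-(\beta-\eta)|t|}.
$$
The supremum tends to $0$ as $\psi_1,\psi_2\to\psi_0$. Indeed,
$\|R(t)\|\le2\zeta$ for all $t$. On each compact interval $J$ we have
$R(t)\to0$ uniformly, by (\ref{sep}) and the continuity of $Df_\delta$ at the
points of the compact set $\{x^0_t:t\in J\}$.

Hence, for every $\gamma>0$, the map $\Lambda-A$ has Lipschitz constant at most
$\gamma$ on some open neighborhood of $\psi_0$. This shows that
$D\Lambda(\psi_0)=A$. As $\psi_0$ was arbitrary, $\Lambda$ is differentiable
everywhere, and the same Lipschitz bound gives
$\|D\Lambda(\psi)-D\Lambda(\psi_0)\|\le\gamma$ on that neighborhood. So
$\Lambda$ is $C^1$, and so is $F$, by (\ref{seg}). For $\psi_0=0$ we have
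$B=0$ and $A=U$, whence $DF(0)h=(Uh)_0-h=0$. \qed

\medskip
When $\Sigma^u=\emptyset$, that is, $E^u=\{0\}$, we put
$$
   g(\phi):=\Pi^s\phi-F(\Pi^c\phi)\in E^s,\qquad\phi\in X .
$$
This map vanishes on $W^c_\delta$ and has Lipschitz constant at most $C_1$.
Also $\phi-g(\phi)\in W^c_\delta$, and $g(\phi+\xi)=g(\phi)+\xi$ for
$\xi\in E^s$.

\begin{Prop}\label{attract}
If $\Sigma^u=\emptyset$, then $\|g(S(t)\phi)\|\le Ce^{-\beta t}\|g(\phi)\|$
for all $\phi\in X$ and $t\ge0$.
\end{Prop}

\noindent{\it Proof.}
The norm $|\xi|_s:=\sup_{t\ge0}e^{\alpha t}\|T(t)\xi\|$ on $E^s$ satisfies
$$
   \|\xi\|\le|\xi|_s\le C\|\xi\|,\qquad
   |T(t)\xi|_s\le e^{-\alpha t}|\xi|_s .
$$
Let $\xi=g(\phi)$, $\hat\phi=\phi-\xi$ and $0\le t\le1$. By (\ref{S2}),
$$
   S(t)\phi=S(t)\hat\phi+T(t)\xi+v,\qquad\|v\|\le M\zeta t\|\xi\| .
$$
Therefore $g(S(t)\phi)=T(t)\xi+g(S(t)\hat\phi+v)$. Since
$S(t)\hat\phi\in W^c_\delta$, the last term has norm at most $C_1\|v\|$. By
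(\ref{small}) and the inequality
$e^{-\beta t}-e^{-\alpha t}\ge(\alpha-\beta)e^{-\alpha}t$,
$$
   |g(S(t)\phi)|_s\le\big(e^{-\alpha t}+CC_1M\zeta t\big)|\xi|_s
   \le e^{-\beta t}|g(\phi)|_s .
$$
Iteration extends the inequality between the outer terms to all $t\ge0$.
Returning to the norm of $X$ costs the factor $C$. \qed

\medskip
\noindent{\it Proof of Theorems \ref{global} and \ref{local}.}
Theorem \ref{global} is contained in Propositions \ref{exist}, \ref{smooth} and
\ref{attract}. Since $\|F\|<\delta$, we have
$W^c_{\rm loc}=W^c_\delta\cap\Omega_0$. On the open set $\Omega_0$ the maps $f$
and $f_\delta$ agree, so ($E$) and ($E_\delta$) have the same solutions as long
as the segments remain in $\Omega_0$. Theorem \ref{local} now follows from
Theorem \ref{global} and the continuity of $t\mapsto x_t$. \qed

\begin{Rem}
For a solution of Eq.~($E_\delta$) on ${\bb R}$, membership in $Y_\eta$ is
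equivalent to $\|x_t\|=O(e^{\eta|t|})$. The latter condition characterizes the
manifold of \cite{mmnm}. So for small $\delta$ the two manifolds coincide, and
so do the central equations below.
\end{Rem}

\subsection{The central equation and stability}

Suppose that $\Sigma^c\ne\emptyset$. Let $\Phi_c=(\phi_1,\dots,\phi_d)$ be a
basis of $E^c$, and define the matrix $G_c$ by $T(t)\Phi_c=\Phi_ce^{tG_c}$. The
formal adjoint theory of \cite{mmn} provides the dual basis. This is a
$d\times m$ matrix function $\Psi_c$ on ${\bb R}^+$, with
$\Psi_c(\tau)e^{-\rho\tau}$ integrable, such that
$\Pi^c\phi=\Phi_c\lp\Psi_c,\phi\rp$ for $\phi\in X$, where
$$
   \lp\Psi_c,\phi\rp:=\int_{-\infty}^0\int_\theta^0
   \Psi_c(s-\theta)K(-\theta)\phi(s)\,ds\,d\theta .
$$
By Fubini's theorem,
$$
   \lp\Psi_c,\phi\rp=\int_{-\infty}^0k(s)\phi(s)ds,\qquad
   k(s):=\int_0^\infty\Psi_c(\tau)K(\tau-s)d\tau .
$$
The function $k$ is continuous, since $k(s)e^{-\rho s}$ is a convolution of an
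integrable function with a bounded one. Put $H_c:=k(0)$. Equivalently,
$H_cv=\lim_n\lp\Psi_c,\Gamma^nv\rp$ for $v\in{\bb C}^m$ and any nonnegative
functions $\Gamma^n$ of integral one supported in $[-1/n,0]$, which is the
definition in \cite{mmnm}. The central equations of ($E$) and ($E_\delta$) are
\begin{align}
   \dot z&=G_cz+H_cf\big(\Phi_cz+F_\ast(\Phi_cz)\big),\tag{$CE$}\\
   \dot z&=G_cz+H_cf_\delta\big(\Phi_cz+F(\Phi_cz)\big).\tag{$CE_\delta$}
\end{align}
They agree near $z=0$.

\begin{Prop}\label{central}
The solution of ($CE_\delta$) with $z(0)=z_0$ is $z(t)=\lp\Psi_c,x_t\rp$, where
$x=\Lambda(\Phi_cz_0)$.
\end{Prop}

\noindent{\it Proof.}
Fix $t$, and let $v$ solve Eq.~(\ref{lin}) with $p(s)=f_\delta(x_s)$ and
$v_t=0$. Then $x_{t+h}-T(h)x_t=v_{t+h}$ for $h>0$, and $v(s)=Lv_s+p(s)\to p(t)$
as $s\downarrow t$. Hence
$$
   z(t+h)-e^{hG_c}z(t)=\int_{-h}^0k(s)v(t+h+s)ds=hH_cp(t)+o(h).
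$$
So the continuous function $z$ has the continuous right derivative
$G_cz+H_cp$, and is therefore $C^1$. Since $x_t=\Phi_cz(t)+F(\Phi_cz(t))$, it
solves ($CE_\delta$). The right-hand side of that equation is Lipschitz, so the
solution is unique. \qed

\begin{Prop}\label{phase}
If $\Sigma^u=\emptyset$, there is a constant $c$ such that each $\phi\in X$ has
a companion $\phi^\ast\in W^c_\delta$ with
$$
   \|S(t)\phi-S(t)\phi^\ast\|\le ce^{-\beta t}\|g(\phi)\|,\qquad t\ge0 .
$$
\end{Prop}

\noindent{\it Proof.}
Below, $c$ denotes various constants independent of $\phi$, $n$ and $t$. For
$n\ge0$ let $y^n\in Y_\eta$ be the solution of Eq.~($E_\delta$) on ${\bb R}$
with $y^n_n=S(n)\phi-g(S(n)\phi)\in W^c_\delta$. By (\ref{S1}) and Proposition
\ref{attract},
\begin{align}\label{step}
   \|S(t)\phi-y^n_t\|\le ce^{-\beta n}\|g(\phi)\|,\qquad n\le t\le n+1 .
\end{align}
At time $n+1$ this applies to both $y^n$ and $y^{n+1}$. So (\ref{sep}) with
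$\tau=n+1$ gives
\begin{align}\label{tele}
   \|y^{n+1}_t-y^n_t\|\le ce^{\eta|t-n|-\beta n}\|g(\phi)\|,
   \qquad t\in{\bb R}.
\end{align}
As $\eta<\beta$, the sequence $y^n_0$ converges to a point $\phi^\ast$ of the
closed set $W^c_\delta$, and $y^n_t=S(t)y^n_0\to S(t)\phi^\ast$ for $t\ge0$. If
$j\le t<j+1$, summing (\ref{tele}) over $n\ge j$ gives
$\|S(t)\phi^\ast-y^j_t\|\le ce^{-\beta j}\|g(\phi)\|$. Adding (\ref{step}) with
$n=j$ completes the proof. \qed

\medskip
For an autonomous equation, let $\kappa(a,t)$ be the supremum of the norm of
the state at time $t$ over all initial states of norm at most $a$; it is
$\infty$ if one of these solutions does not exist up to time $t$. The zero
solution is \emph{stable} if $\sup_{t\ge0}\kappa(a,t)\to0$ as $a\to0$, and
\emph{unstable} otherwise. It is \emph{uniformly asymptotically stable} if it
is stable and $\kappa(a,t)\to0$ as $t\to\infty$ for some $a>0$. These
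properties depend only on the equation near zero.

\begin{Thm}\label{reduction}
Let $\Sigma^u=\emptyset$. The zero solution of Eq.~($E$) is stable, uniformly
asymptotically stable, or unstable if and only if the zero solution of ($CE$)
has the same property.
\end{Thm}

\noindent{\it Proof.}
We may replace ($E$) and ($CE$) by ($E_\delta$) and ($CE_\delta$). Let $\kappa$
belong to the semiflow $S(t)$ on $X$, and $\kappa_W$ to its restriction to
$W^c_\delta$. By Proposition \ref{central}, the map
$z\mapsto\Phi_cz+F(\Phi_cz)$ carries the flow of ($CE_\delta$) to that
restriction. It is a homeomorphism onto $W^c_\delta$ that fixes zero, so the
two have the same stability properties.

Since $\|g(\phi)\|\le C_1\|\phi\|$, Proposition \ref{phase} at $t=0$ gives
$\|\phi^\ast\|\le(1+cC_1)\|\phi\|$. For all $t\ge0$ it then gives
$$
   \kappa_W(a,t)\le\kappa(a,t)
   \le\kappa_W\big((1+cC_1)a,\,t\big)+cC_1ae^{-\beta t}.
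$$
All three equivalences follow from these inequalities. \qed

\end{document}
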